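\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\I}{\mathcal I}
\newcommand{\tf}{\tilde f}
\newcommand{\bh}{\boldsymbol h}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title[Linear statistics of generalized Wigner matrices]
{A short proof of the global and mesoscopic central limit theorems
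for generalized Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a real or complex generalized Wigner matrix. Li and Xu proved that its
linear eigenvalue statistics have Gaussian fluctuations on the global scale and on
all mesoscopic scales, in the bulk and at the edges, and they expressed the mean
and the variance through the variance profile. We give a short proof of this
theorem. The only result on random matrices that we use is the standard local
semicircle law. The rest is the Schur complement formula and the covariance of two
quadratic forms. One computation gives the mean and the variance in both symmetry
classes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Linear eigenvalue statistics of Wigner matrices}
The spectrum of an $N\times N$ Wigner matrix $H$ follows the semicircle density
$\rho_{sc}(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$. For a regular function $f$, the
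linear statistic $\Tr f(H)$ differs from $N\int f\rho_{sc}$ by a quantity of order
one, which is asymptotically Gaussian. On the global scale this was shown by
Khorunzhy, Khoruzhenko and Pastur \cite{KKP}, Bai and Yao \cite{BY}, Lytova and
Pastur \cite{LP} and Shcherbina \cite{Sh1}, among others. The statistic is called
mesoscopic if $f$ lives on a scale between the eigenvalue spacing and one. He and
Knowles \cite{HK} proved the central limit theorem (CLT) on all such scales in the
bulk. Landon and Sosoe \cite{LS} gave a proof through the characteristic function,
which Li, Schnelli and Xu \cite{LSX} carried to the edges.

\subsection{Generalized Wigner matrices}
In a generalized Wigner matrix the variances $s_{ij}=\E|H_{ij}|^2$ are of order
$N^{-1}$ and form a doubly stochastic matrix $S$. For this ensemble the CLT on all
scales is due to Li and Xu \cite{LX}. The new difficulty is the two point function
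\[
T_{ab}(z,w)=\sum_j s_{aj}G_{jb}(z)G_{bj}(w),\qquad G(z)=(H-z)^{-1},
\]
whose trace cannot be reduced to a single resolvent unless $S$ is constant. The
proof in \cite{LX} expands the characteristic function in cumulants up to order
four, and estimates the terms with the isotropic local law and fluctuation
averaging. A second cumulant expansion, for all high moments, controls $T$.
Related CLTs for matrices with a variance profile were later obtained by Landon,
Lopatto and Sosoe \cite{LLS}, Mody \cite{Mody} and Riabov \cite{R1,R2}, and for
correlated matrices by Erd\H os and Lee \cite{EL}. Landon \cite{Lan} found the
next order correction by iterated cumulant expansions. As far as we know, every
proof that covers all scales for a nonconstant profile relies on cumulant
expansions.

In this paper we prove the results of \cite{LX}, see Theorems \ref{thm:main} and
\ref{thm:meso}, by removing one row of $H$ at a time. Let $\Psi$ be the size of an
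off-diagonal resolvent entry. Each row contributes terms of size $\Psi^2$, and an
error of size about $\Psi^3$ per row is affordable on every scale. A first order
Taylor expansion is therefore enough, and the dependence on the row is through
quadratic forms. This has three consequences.
\begin{itemize}
\item Up to diagonal resolvent entries, $T_{ab}$ is itself a quadratic form in the
$b$-th column of $H$. Its mean gives the self-consistent equation for $T$ and its
variance gives the error. No high moments are needed (Section \ref{sec:T}).
\item Third cumulants never appear, so the isotropic law is not needed.
\item The one term that calls for fluctuation averaging solves a linear equation,
and is estimated in a few lines (Step 2 in Section \ref{sec:prop}).
\end{itemize}

The closest earlier argument is that of Shcherbina \cite{Sh1}, who derived the
differential equation for the characteristic function by removing a row, for
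Wigner matrices on the global scale; see \cite{Sh2} for band matrices. Evaluating
products of two resolvents through quadratic forms is also familiar on the global
scale \cite{BS,BY}. The cutoff of small scales in Lemma \ref{lem:smooth} follows
\cite{LS}. The equation for $T$ goes back to \cite{EKYY2}, and we treat its
unstable direction by the resolvent identity, as in \cite{LX}. That $T$ need not be
controlled with high probability was noted in \cite{Lan}. Our contribution is to
show that the row-by-row argument, fed with the local law, works down to the
optimal scales for any flat profile. No result of these papers is used below.

\medskip
\noindent\emph{Notation.} The constants $c,C>0$ do not depend on $N$, and $a\sim b$
means $c|b|\le|a|\le C|b|$. Following \cite{EKYY}, we write $X\prec\Phi$ or
$X=O_\prec(\Phi)$ if $\P(|X|>N^\epsilon\Phi)\le N^{-D}$ for all $\epsilon,D>0$ and
$N\ge N_0(\epsilon,D)$. Such bounds are uniform in matrix indices and spectral
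parameters. The random variables whose expectations we take have all their moments
bounded by powers of $N$, and $\Phi$ is deterministic with $\Phi\ge N^{-C}$. Hence
$X\prec\Phi$ implies $\E|X|^p\prec\Phi^p$ for fixed $p$, and we use this without
comment.

\section{Main results}

\begin{assumption}\label{ass}
The $N\times N$ matrix $H=H^*$ is real $(\beta=1)$ or complex $(\beta=2)$.
\begin{enumerate}
\item The entries $H_{ij}$, $i\le j$, are independent and centered. If $\beta=2$
and $i\ne j$, then $\Re H_{ij}$ and $\Im H_{ij}$ are independent and $\E H_{ij}^2=0$.
\item The matrix $S=(s_{ij})$, $s_{ij}:=\E|H_{ij}|^2$, satisfies $\sum_js_{ij}=1$
and $0<C_{\inf}\le Ns_{ij}\le C_{\sup}$.
\item For every $p$ we have $\E|\sqrt NH_{ij}|^p\le C_p$.
\end{enumerate}
\end{assumption}

Let $c^{(4)}_{ij}=O(N^{-2})$ be the sum of the fourth cumulants of $\Re H_{ij}$ and
$\Im H_{ij}$, and let $k_4:=\sum_{i,j}c^{(4)}_{ij}$. For $i\neq j$ we have
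$c^{(4)}_{ij}=\E|H_{ij}|^4-(1+2/\beta)s_{ij}^2$. The Stieltjes transform of a
measure $\nu$ is $\int(x-z)^{-1}\dd\nu(x)$. That of $\rho_{sc}$ is denoted by
$m=m(z)$, and throughout
\[
q:=m(z)m(w).
\]
Fix a nonzero real function $g\in C_c^2(\R)$. For $E_0\in[-2,2]$ and $0<\eta_0\le1$
put
\[
f(x):=g\Big(\frac{x-E_0}{\eta_0}\Big),\qquad
\kappa_0:=\dist(\supp f,\{-2,2\}),\qquad
X:=\Tr f(H)-N\int f\rho_{sc}\,\dd x .
\]
Given $\tau>0$, let $\eta:=N^{-\tau}\eta_0$. For $l=1,2$, let $\Gamma_l$ consist of
the lines $\Im z=\pm\eta/l$, the upper one oriented to the right and the lower one
to the left. Define
\[
\I_l[F]:=\frac1{2\pi\ii}\int_{\Gamma_l}\tf(z)F(z)\,\dd z,\qquad
\tf(x+\ii y):=f(x)+\ii yf'(x).
\]
Only the part of $\Gamma_l$ with $\Re z\in\supp f$ matters, and $z\in\Gamma_l$ will
always refer to this part. The bias and the variance are
\[
B(f):=\I_1[b],\qquad
V(f):=\I_1\I_2[K]=-\frac1{4\pi^2}\int_{\Gamma_1}\int_{\Gamma_2}
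\tf(z)\tf(w)K(z,w)\,\dd w\,\dd z,
\]
where
\begin{align}
b(z)&:=m'm^3\Big\{\Big(\frac2\beta-1\Big)\Tr\frac{S^2}{1-m^2S}+k_4\Big\},\label{b}\\
K(z,w)&:=m'(z)m'(w)\Big\{\frac2\beta\Tr\frac{S}{(1-qS)^2}+2k_4q
+\Big(1-\frac2\beta\Big)\Tr S\Big\}.\label{K}
\end{align}

\begin{theorem}\label{thm:main}
Let $H$ satisfy Assumption \ref{ass}. Suppose that
$\eta_0\sqrt{\kappa_0+\eta_0}\ge N^{-1+c_0}$ for some $c_0>0$, and fix any
$0<\tau\le c_0/7$. Then
\begin{equation}\label{bias}
\E X=B(f)+O_\prec(N^{-\tau}),
\end{equation}
and, uniformly for $\lambda$ in a compact subset of $\R$,
\begin{equation}\label{char}
\E\exp(\ii\lambda X)=\exp\Big(\ii\lambda B(f)-\frac{\lambda^2}2V(f)\Big)+O_\prec(N^{-\tau}).
\end{equation}
In particular, if $V(f)\ge c$, then
$(\Tr f(H)-\E\Tr f(H))/\sqrt{V(f)}$ converges in distribution to $\mathcal N(0,1)$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.2]{LX}, where $\tau<c_0/16$, an upper bound on $V(f)$
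is assumed, and \eqref{bias} has a further error term. The cutoff function in the
definition of $\tf$ in \cite{LX} equals one on $\Gamma_l$. Our $\Gamma_l$ is the
positively oriented boundary of $\{|\Im z|>\eta/l\}$, which is the orientation
produced by Stokes' formula there.
\end{remark}

On mesoscopic scales the profile drops out, and we recover \cite[Theorem 2.4]{LX}.
Write $\hat g(\xi):=(2\pi)^{-1/2}\int g(x)\exp(-\ii\xi x)\,\dd x$.

\begin{theorem}[Universal mesoscopic CLTs]\label{thm:meso}
Let $H$ satisfy Assumption \ref{ass}. If $E_0\in(-2,2)$ is fixed and
$\eta_0=N^{-c_1}$ with $0<c_1<1$, then
\[
X\xrightarrow{d}\mathcal N\Big(0,\frac1{\beta\pi}\int_\R|\xi||\hat g(\xi)|^2\dd\xi\Big).
\]
If $E_0=\pm2$ and $\eta_0=N^{-c_2}$ with $0<c_2<2/3$, then, with $h(x):=g(\mp x^2)$,
\[
X\xrightarrow{d}\mathcal N\Big(\Big(\frac2\beta-1\Big)\frac{g(0)}4,\;
\frac1{2\beta\pi}\int_\R|\xi||\hat h(\xi)|^2\dd\xi\Big).
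\]
\end{theorem}

\section{Preliminaries}

\subsection{The Stieltjes transform of the semicircle law}
For $z\notin\R$ we have $|m|<1$ and $m+m^{-1}+z=0$. It follows that
\begin{equation}\label{mid}
m'=\frac{m^2}{1-m^2},\qquad (m^{-1}-m)^2=z^2-4,\qquad
\frac{m(z)-m(w)}{z-w}=\frac q{1-q}.
\end{equation}
Hence, for $z$ in a bounded set,
\begin{equation}\label{mest}
|m|\sim1,\qquad |\Im m|\le|z^2-4|^{1/2}\sim|1-m^2|\sim|m'|^{-1}.
\end{equation}

\subsection{The variance matrix}
For a random or deterministic vector $x\in\C^N$, let $\|x\|:=\max_i\E|x_i|$ and
$\langle x\rangle:=N^{-1}\sum_ix_i$. The next lemma is Doeblin's classical argument.

\begin{lemma}\label{lem:S}
If $|q|<1$ and $\|x\|<\infty$, then
\[
\|x\|\le C\|(1-qS)x\|+\E|\langle x\rangle|,\qquad
\|x\|\le\frac{C}{|1-q|}\|(1-qS)x\|.
\]
The eigenvalues of $S$ on $\{\langle x\rangle=0\}$ have modulus at most $1-C_{\inf}$.
\end{lemma}

\begin{proof}
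The matrix $S_0:=(s_{ij}-C_{\inf}/N)$ has nonnegative entries and row sums
$1-C_{\inf}$. So $\|S_0x\|\le(1-C_{\inf})\|x\|$, which gives the last claim. The
first bound follows from
$x_i=((1-qS)x)_i+q(S_0x)_i+qC_{\inf}\langle x\rangle$. The second follows from the
first, since $(1-q)\langle x\rangle=\langle(1-qS)x\rangle$.
\end{proof}

\subsection{The local law}
The following is our only input from random matrix theory.

\begin{theorem}[{\cite[Theorem 2.3 and Section 7]{EKYY}}]\label{thm:ll}
Let $H$ satisfy Assumption \ref{ass} and fix $\epsilon,L>0$. For $z=x+\ii y$ with
$|x|\le L$ and $N^{-1+\epsilon}\le|y|\le10$,
\begin{equation}\label{ll}
G_{ij}(z)-\delta_{ij}m(z)\prec\sqrt{\frac{|\Im m(z)|}{N|y|}}+\frac1{N|y|},\qquad
\Tr G(z)-Nm(z)\prec\frac1{|y|}.
\end{equation}
Moreover, the spectrum of $H$ lies in $[-3,3]$ with probability $1-O(N^{-D})$ for
every $D$.
\end{theorem}

By Lipschitz continuity and a union bound, \eqref{ll} holds for all these $z$
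simultaneously. The same is then true of the bounds we deduce from
it.\footnote{In \cite{EKYY} one has $L=10$. A larger $L$ is needed only if $g$ has
a long support, and is obtained as follows. When the spectrum lies in $[-3,3]$, the
functions $(1-25/z^2)(G_{ij}-\delta_{ij}m)$ and $(1-25/z^2)(\Tr G-Nm)$ are analytic
for $|z|\ge5$ and vanish at infinity. On $|z|=5$ the first factor has modulus
$2|y|/5$, so they are $\prec N^{-1/2}$ and $\prec1$ there; for
$|y|<N^{-1+\epsilon}$ use that $G$ is bounded. The maximum principle gives
\eqref{ll} for $10\le|x|\le L$.}

From now on the hypotheses of Theorem \ref{thm:main} are in force. Put
\[
\sigma:=\sqrt{\kappa_0+\eta_0},\qquad \Psi:=\sqrt{\frac\sigma{N\eta}},\qquad
\Theta:=\frac1{N\eta}=\frac{\Psi^2}\sigma,\qquad \rho:=\frac{N^{\tau/2}}\sigma .
\]
Since $\eta\le\sigma\le C$ and $\Psi/\sigma=(N\eta\sigma)^{-1/2}\le N^{-(c_0-\tau)/2}$,
we have
\begin{equation}\label{par}
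N^{-1}\le\Psi^2\le C\Theta,\qquad \Theta\le\rho\Psi^2,\qquad
\Theta\le\Psi\le N^{-c},\qquad
N\eta_0\rho^2\Psi^3=N^{2\tau}\frac\Psi\sigma\le N^{-\tau}.
\end{equation}
Let $\mathcal D$ be the union of the closed discs of radius $\eta/4$ centered on
$\Gamma_1\cup\Gamma_2$. On $\mathcal D$ we have
$cN^{-\tau}\sigma^2\le|z^2-4|\le C\sigma^2$. By \eqref{mest} and \eqref{ll},
\begin{equation}\label{llD}
G_{ij}-\delta_{ij}m\prec\Psi,\qquad |m'|+|1-m^2|^{-1}\le C\rho\qquad\text{on }\mathcal D.
\end{equation}

\subsection{Passing to the contours}
Since $\tf(\bar z)=\overline{\tf(z)}$, the number $\I_l[F]$ is real whenever
$F(\bar z)=\overline{F(z)}$. In the same way $B(f)$ and $V(f)$ are real. We have
$\|f\|_1\le C\eta_0$, $\|f'\|_1\le C$ and $\eta\|f''\|_1\le CN^{-\tau}$. For $F$
analytic off the real axis this gives, with an integration by parts in the second
case,
\begin{equation}\label{Ibound}
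|\I_l[F]|\le C\eta_0\sup_{\Gamma_l}|F|,\qquad |\I_l[F']|\le C\sup_{\Gamma_l}|F|.
\end{equation}

\begin{lemma}\label{lem:smooth}
Let $F$ be the Stieltjes transform of a finite signed measure $\nu$. Then
\begin{equation}\label{HS}
\Big|\I_l[F]-\int f\,\dd\nu\Big|\le CN^{-\tau}\sup_{x\in\supp f,\ 0<y\le\eta}y|\Im F(x+\ii y)|.
\end{equation}
In particular, $X_l:=\I_l[\Tr G-Nm]$ satisfies $X_l-X\prec N^{-\tau}$ for $l=1,2$.
\end{lemma}

\begin{proof}
Let $J(y):=\pi^{-1}\Im\int\tf(x+\ii y)F(x+\ii y)\,\dd x$. Then $J(\eta/l)=\I_l[F]$,
and $J(0+)=\int f\dd\nu$ by Stieltjes inversion. Using $\partial_yF=\ii\partial_xF$
and integrating by parts, we get $J'(y)=\pi^{-1}\int f''(x)\,y\Im F(x+\ii y)\,\dd x$.
This proves \eqref{HS}. For $F=\Tr G-Nm$, the local law gives $y\Im F\prec1$ when
$y\ge N^{-1+\epsilon}$. For smaller $y$ we have $y\Im F\prec N^\epsilon$, because
$y\Im\Tr G$ and $Ny\Im m$ are positive and increasing in $y$. As $\epsilon$ is
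arbitrary, the claim follows.
\end{proof}

\subsection{Removing one row}
Let $\bh_k$ be the $k$-th column of $H$. Let $G^{(k)}$ be the resolvent of the minor
without row and column $k$, padded with zeros to size $N\times N$. We write $\E_k$
for the conditional expectation given this minor. The Schur complement formula gives
\begin{gather}
G_{kk}^{-1}=H_{kk}-z-\bh_k^*G^{(k)}\bh_k,\qquad
G_{ij}-G^{(k)}_{ij}=\frac{G_{ik}G_{kj}}{G_{kk}}\quad\text{for all }i,j,\label{schur1}\\
G_{jk}=-G_{kk}(G^{(k)}\bh_k)_j,\qquad G_{kj}=-G_{kk}(\bh_k^*G^{(k)})_j
\quad\text{for }j\ne k.\label{schur2}
\end{gather}
Let $A,A'$ be functions of the minor whose $k$-th rows and columns vanish, and put
$Q_k(A):=\bh_k^*A\bh_k-\sum_js_{kj}A_{jj}$. Then $\E_kQ_k(A)=0$, and expanding the
product gives
\begin{equation}\label{cov}
\E_k[Q_k(A)Q_k(A')]=\sum_{i,j}s_{ki}s_{kj}A_{ij}\Big(A'_{ji}+\Big(\frac2\beta-1\Big)A'_{ij}\Big)
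+\sum_jc^{(4)}_{kj}A_{jj}A'_{jj}.
\end{equation}
The choice $A'=A^*$ shows that $\E_k|Q_k(A)|^2\le CN^{-2}\|A\|_{\mathrm{HS}}^2$.

We will work with the quantities
\[
v_k:=G_{kk}-m,\qquad u_a:=\sum_js_{aj}G_{jj}-m=(Sv)_a,\qquad
T_{ab}(z,w):=\sum_js_{aj}G_{jb}(z)G_{bj}(w).
\]
Replacing $G$ by $G^{(k)}$ defines $u_a^{(k)}$ and $T^{(k)}_{ab}$. We also set
\[
Y_k:=m^{-1}-G_{kk}^{-1},\qquad Z_k:=Q_k(G^{(k)})-H_{kk},
\]
so that $\E_kZ_k=0$. By \eqref{schur1} and $m^{-1}=-z-m$,
\begin{equation}\label{exact}
v_k=mG_{kk}Y_k,\qquad Y_k=u_k^{(k)}+Z_k,\qquad
u_a-u_a^{(k)}=\frac{T_{ak}(z,z)}{G_{kk}}.
\end{equation}

\begin{lemma}\label{lem:row}
For $z,w\in\mathcal D$ and all indices,
\begin{gather}
v_k,\,u_a,\,Y_k,\,Z_k\prec\Psi,\qquad
T_{ab},\ u_a-u_a^{(k)},\ v_k-m^2Y_k\prec\Psi^2,\label{size}\\
(T^{(k)}S)_{ab}=(TS)_{ab}+O_\prec(\Psi^3).\label{Tk}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{llD} we have $G_{kk}^{-1}\prec1$, then $v_k,u_a,Y_k\prec\Psi$ and
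$T_{ab}\prec\Psi^2+N^{-1}$. The rest of \eqref{size} follows from \eqref{exact}.
Next, $(TS)_{ab}=\sum_{i,j}s_{ai}s_{jb}G_{ij}(z)G_{ji}(w)$, and
$G^{(k)}_{ij}-G_{ij}\prec\Psi^2$ for $i,j\neq k$ by \eqref{schur1}. When $G$ is
replaced by $G^{(k)}$, the product $G_{ij}(z)G_{ji}(w)$ changes by $O_\prec(\Psi^3)$
if $i,j,k$ are distinct, by $O_\prec(\Psi^2)$ if exactly two of them coincide, and
by $O_\prec(1)$ if $i=j=k$. The total change is
$O_\prec(\Psi^3+N^{-1}\Psi^2+N^{-2})=O_\prec(\Psi^3)$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:meso}}

Fix $\Lambda\ge1$. For real $\lambda$ with $|\lambda|\le\Lambda$, define
\[
e:=\exp(\ii\lambda X_2),\qquad \phi(\lambda):=\E e .
\]
Note that $|e|=1$. All estimates below are uniform in $|\lambda|\le\Lambda$.

\begin{proposition}\label{prop}
For $z\in\Gamma_1$,
\[
\E\big[e\,(\Tr G(z)-Nm(z))\big]
=\phi(\lambda)\big(b(z)+\ii\lambda\,\I_2[K(z,\cdot)]\big)+O_\prec(N\rho^2\Psi^3).
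\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $B=B(f)$ and $V=V(f)$. We apply $\I_1$ to Proposition \ref{prop}. By
\eqref{Ibound} and \eqref{par} the error becomes $O_\prec(N^{-\tau})$. By Lemma
\ref{lem:smooth} we may replace $X_1$ by $X_2$, so
\[
\phi'(\lambda)=\ii\,\E[eX_2]=(\ii B-\lambda V)\phi(\lambda)+O_\prec(N^{-\tau}).
\]
The case $\lambda=0$ and Lemma \ref{lem:smooth} give \eqref{bias}. Let
$\varepsilon\prec N^{-\tau}$ be the supremum of the modulus of the error over
$|\lambda|\le\Lambda$. Integrating, we get
\[
\big|\exp(\lambda^2V/2-\ii\lambda B)\phi(\lambda)-1\big|
\le\varepsilon\int_0^{|\lambda|}\exp(t^2V/2)\,\dd t .
\]
If $V<0$, then $\lambda=1$ and $|\phi|\le1$ yield $\exp(V/2)\ge1-\varepsilon$. Thus
$V\ge-1$ for large $N$, and the last display implies
$|\phi(\lambda)-\exp(\ii\lambda B-\lambda^2V/2)|\le C\varepsilon$. With Lemma
\ref{lem:smooth} this is \eqref{char}. If $V\ge c$, we use \eqref{char} at
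$\lambda/\sqrt V$, together with \eqref{bias} and L\'evy's continuity theorem.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}\label{sec:prop}
The following estimate for the two point function is proved in Section \ref{sec:T}.

\begin{lemma}\label{lem:T}
Let $M(q):=qS(1-qS)^{-1}$. For $z\in\Gamma_1$, $w\in\Gamma_2\cup\{z\}$ and all $a,b$,
\[
\E\big|T_{ab}(z,w)-M(q)_{ab}\big|\prec\Theta\Psi .
\]
\end{lemma}

By \eqref{exact} we have $v_k/m=G_{kk}u_k-T_{kk}(z,z)+G_{kk}Z_k$. We write
$G_{kk}u_k=mu_k+v_ku_k$ and sum over $k$. Since $\sum_ku_k=\sum_kv_k$ and
$m^{-1}-m=m/m'$, we obtain the exact identity
\begin{equation}\label{master}
\frac m{m'}\,(\Tr G-Nm)=\sum_k\big(v_ku_k-T_{kk}(z,z)+G_{kk}Z_k\big).
\end{equation}
We multiply it by $e$ and take expectations. Lemma \ref{lem:T} evaluates the middle
term. For the other two we need to know how $e$ depends on the $k$-th row.

\medskip
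\noindent\emph{Step 1: removing a row from $e$.}
By \eqref{schur1}, $\Tr G-\Tr G^{(k)}=(G^2)_{kk}/G_{kk}=G_{kk}'/G_{kk}$. Hence
\[
e=e_k\exp(\ii\lambda\Delta_k),\qquad
e_k:=\exp\big(\ii\lambda\I_2[\Tr G^{(k)}-Nm+m'/m]\big),\qquad
\Delta_k:=\I_2\big[(\log(G_{kk}/m))'\big].
\]
The principal logarithm is analytic here, because $G_{kk}$ and $m$ lie in the same
open half-plane. The factor $e_k$ depends only on the minor, and $|e_k|=1$. By
\eqref{size} we have $\log(G_{kk}/m)=mY_k+O_\prec(\Psi^2)$. The second bound in
\eqref{Ibound} now gives
\begin{equation}\label{e}
e=e_k\big(1+\ii\lambda\,\I_2[(mY_k)']\big)+O_\prec(\Psi^2),\qquad
\I_2[(mY_k)']\prec\Psi .
\end{equation}
In particular $e-e_k\prec\Psi$.

\medskip
\noindent\emph{Step 2: the term $v_ku_k$.}
Fix $a$ and put $x_k:=\E[e\,u_av_k]$. By \eqref{exact}, \eqref{size} and \eqref{e},
\[
v_k=m^2(Sv)_k+m^2Z_k+O_\prec(\Psi^2),\qquad e\,u_a=e_ku_a^{(k)}+O_\prec(\Psi^2).
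\]
Since $\E[e_ku_a^{(k)}Z_k]=0$, we find $x_k=m^2(Sx)_k+O_\prec(\Psi^3)$. Lemma
\ref{lem:S} and \eqref{llD} give $\|x\|\prec\rho\Psi^3$. Taking $a=k$, we conclude
that
\begin{equation}\label{step2}
\E[e\,v_ku_k]\prec\rho\Psi^3 .
\end{equation}

\medskip
\noindent\emph{Step 3: the term $G_{kk}Z_k$.}
Let $w\in\Gamma_2\cup\{z\}$. We use \eqref{cov}, recalling that $G^{(k)}$ is
symmetric if $\beta=1$ and that $H_{kk}$ is independent of $Q_k(G^{(k)})$. This gives
\[
C_k(z,w):=\E_k[Z_k(z)Y_k(w)]=\E_k[Z_k(z)Z_k(w)]
=s_{kk}+\frac2\beta(T^{(k)}S)_{kk}+\sum_jc^{(4)}_{kj}G^{(k)}_{jj}(z)G^{(k)}_{jj}(w).
\]
By Lemma \ref{lem:row}, $C_k\prec\Psi^2$. The last sum equals
$q\sum_jc^{(4)}_{kj}+O_\prec(\Psi/N)$. So \eqref{Tk} and Lemma \ref{lem:T} show that
\[
\E|C_k(z,w)-\gamma_k(q)|\prec\Theta\Psi,\qquad
\gamma_k(q):=s_{kk}+\frac2\beta(M(q)S)_{kk}+q\sum_jc^{(4)}_{kj}.
\]
Since $(e-e_k)C_k\prec\Psi^3$, it follows that
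\begin{equation}\label{ZY}
\E[e_kZ_k(z)Y_k(w)]=\E[e_kC_k(z,w)]=\phi(\lambda)\gamma_k(q)+O_\prec(\Theta\Psi).
\end{equation}
On the other hand, \eqref{size} and \eqref{e} give
\[
e\,G_{kk}(z)=e_k\Big(m(z)+m(z)^2Y_k(z)+\ii\lambda\,m(z)\,\I_2[(mY_k)']\Big)+O_\prec(\Psi^2).
\]
We multiply by $Z_k(z)$ and take the expectation. The first term vanishes. To the
other two we apply \eqref{ZY}, using the second bound in \eqref{Ibound} for the
error inside $\I_2$. With $m=m(z)$ and $\I_2$ acting on $w$, the result is
\begin{equation}\label{step3}
\E[e\,G_{kk}Z_k]=\phi(\lambda)\Big(m^2\gamma_k(m^2)
+\ii\lambda\,m\,\I_2\big[\partial_w\big(m(w)\gamma_k(q)\big)\big]\Big)+O_\prec(\Theta\Psi).
\end{equation}

\medskip
\noindent\emph{Step 4: summation.}
Let $\gamma:=\sum_k\gamma_k$. We insert \eqref{step2}, \eqref{step3} and Lemma
\ref{lem:T} into \eqref{master}. Since $\Theta\le\rho\Psi^2$ and $|m'/m|\le C\rho$,
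\begin{align*}
\E[e\,(\Tr G-Nm)]={}&\phi(\lambda)\,\frac{m'}m\big(m^2\gamma(m^2)-\Tr M(m^2)\big)\\
&+\ii\lambda\phi(\lambda)\,\I_2\big[m'(z)\,\partial_w\big(m(w)\gamma(q)\big)\big]
+O_\prec(N\rho^2\Psi^3).
\end{align*}
Because $qM(q)S=M(q)-qS$, we have
\[
q\gamma(q)=\frac2\beta\Tr M(q)+\Big(1-\frac2\beta\Big)q\Tr S+k_4q^2 .
\]
Setting $q=m^2$ shows that the first term above is $\phi(\lambda)b(z)$.
Differentiating in $q$ shows that
\[
m'(z)\,\partial_w\big(m(w)\gamma(q)\big)
=m'(z)m'(w)\frac{\dd}{\dd q}\big(q\gamma(q)\big)=K(z,w).
\]
This proves Proposition \ref{prop}.\qed

\subsection{Proof of Theorem \ref{thm:meso}}
The scale condition of Theorem \ref{thm:main} holds for some $c_0>0$ in both cases.
By \eqref{char} it suffices to find the limits of $B(f)$ and $V(f)$. The case
$E_0=-2$ reduces to $E_0=2$ on replacing $H$ by $-H$ and $g(x)$ by $g(-x)$.

We have $\Tr S+\Tr S^2+|k_4|\le C$. By the spectral gap in Lemma \ref{lem:S},
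uniformly in $|q|<1$,
\[
\Tr\frac{S^2}{1-qS}=\frac1{1-q}+O(1),\qquad
\Tr\frac S{(1-qS)^2}=\frac1{(1-q)^2}+O(1).
\]
Also $\int_{\Gamma_l}|\tf m'||\dd z|\le C\int_{\supp f}|x^2-4|^{-1/2}\dd x\le C\sqrt{\eta_0}$.
Hence \eqref{b}, \eqref{K} and \eqref{mid} give
\[
B(f)=\Big(\frac2\beta-1\Big)\I_1\Big[\frac{m^3}{z^2-4}\Big]+o(1),\qquad
V(f)=-\frac2\beta\,\I_1\I_2\big[\partial_z\partial_w\log(1-q)\big]+o(1).
\]

\medskip
\noindent\emph{The bias.}
In the bulk $m^3/(z^2-4)$ is bounded on $\Gamma_1$, so $B(f)\to0$. At the edge we use
\begin{equation}\label{edge}
m(2+\zeta)=-1+\sqrt\zeta+O(|\zeta|),
\end{equation}
with the principal root. It gives $m^3/(z^2-4)=\frac14(2-z)^{-1}+O(|z-2|^{-1/2})$.
The error contributes $O(\sqrt{\eta_0})$, and \eqref{HS} with $\nu=\delta_2$ shows
that $\I_1[(2-z)^{-1}]\to g(0)$. Thus $B(f)\to(2/\beta-1)g(0)/4$.

\medskip
\noindent\emph{The variance.}
By \eqref{mid},
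\begin{equation}\label{1-q}
|1-q|\sim\frac{|z-w|}{|m(z)-m(w)|},
\end{equation}
so $|\log(1-q)|\le C\log N$ on $\Gamma_1\times\Gamma_2$. We integrate by parts in
$z$ and $w$. In $\partial_x\tf=f'+\ii yf''$ the second term can be dropped at a cost
$O(N^{-\tau}\log N)$. Adding up the four pairs of lines and rescaling, we obtain
\[
V(f)=\frac1{\beta\pi^2}\iint g'(s)g'(t)L_N(s,t)\,\dd s\,\dd t+o(1),\qquad
L_N(s,t):=\log\Big|\frac{1-m(z)m(w)}{1-m(z)m(\bar w)}\Big|,
\]
where $z=E_0+\eta_0(s+\ii N^{-\tau})$ and $w=E_0+\eta_0(t+\ii N^{-\tau}/2)$. We will
use the classical identity
\begin{equation}\label{fourier}
-\iint\varphi'(s)\varphi'(t)\log|s-t|\,\dd s\,\dd t
=\pi\int_\R|\xi||\hat\varphi(\xi)|^2\dd\xi,\qquad\varphi\in C_c^2(\R)\text{ real}.
\end{equation}

In the bulk, $|1-m(z)m(w)|$ and $|m(z)-m(\bar w)|$ converge to positive constants,
uniformly for $s,t\in\supp g$. The last identity in \eqref{mid} then gives
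\[
L_N(s,t)=-\log\big|s-t+\tfrac32\ii N^{-\tau}\big|+a_N+o(1),
\]
with $a_N$ independent of $s$ and $t$. Since $\int g'=0$, the constant $a_N$ drops
out. By dominated convergence and \eqref{fourier},
$V(f)\to(\beta\pi)^{-1}\int|\xi||\hat g|^2\dd\xi$.

At the edge, \eqref{edge} and \eqref{1-q} show that the moduli of the numerator and
the denominator in $L_N$ lie between $c\sqrt{\eta_0}|s-t|$ and $C\sqrt{\eta_0}$.
Hence $|L_N|\le C+|\log|s-t||$. For $s\ne t$, \eqref{edge} gives
\[
L_N(s,t)\to\log\bigg|\frac{\sqrt{s+\ii0}+\sqrt{t+\ii0}}{\sqrt{s+\ii0}+\sqrt{t-\ii0}}\bigg| .
\]
The limit vanishes unless $s=-x^2$ and $t=-y^2$ with $x,y>0$, and then it equals
$\log\frac{x+y}{|x-y|}$. Since $h'$ is odd, dominated convergence and
\eqref{fourier} yield
\begin{align*}
V(f)&\to\frac1{\beta\pi^2}\int_0^\infty\!\!\int_0^\infty h'(x)h'(y)\log\frac{x+y}{|x-y|}\,\dd x\,\dd y\\
&=-\frac1{2\beta\pi^2}\iint_{\R^2}h'(x)h'(y)\log|x-y|\,\dd x\,\dd y
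=\frac1{2\beta\pi}\int_\R|\xi||\hat h(\xi)|^2\dd\xi .
\end{align*}
This proves Theorem \ref{thm:meso}.\qed

\section{Proof of Lemma \ref{lem:T}}\label{sec:T}

Let $D_a:=\operatorname{diag}(s_{a1},\dots,s_{aN})$ and
$A:=G^{(b)}(w)D_aG^{(b)}(z)$. The diagonal entries of $A$ are $A_{jj}=T^{(b)}_{aj}$.
Hence \eqref{schur2} gives the exact formula
\begin{equation}\label{Tform}
T_{ab}=G_{bb}(z)G_{bb}(w)\big(s_{ab}+\bh_b^*A\bh_b\big)
=G_{bb}(z)G_{bb}(w)\big(s_{ab}+(T^{(b)}S)_{ab}+Q_b(A)\big).
\end{equation}
The operator norms of $G^{(b)}(w)$ and $D_a$ are at most $2/\eta$ and $C/N$. By
\eqref{llD} and \eqref{schur1},
$\|G^{(b)}(z)\|_{\mathrm{HS}}^2\prec N+N^2\Psi^2\le2N^2\Psi^2$. Therefore
$\|A\|_{\mathrm{HS}}\prec\Psi/\eta$, and \eqref{cov} gives
\[
\E|Q_b(A)|^2\prec\Theta^2\Psi^2 .
\]
In \eqref{Tform} we now use \eqref{Tk}, together with
$G_{bb}(z)G_{bb}(w)=q+O_\prec(\Psi)$ and $(S+TS)_{ab}\prec\Psi^2$. This yields
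\[
\E\big|T_{ab}-q(S+TS)_{ab}\big|\prec\Psi^3+\Theta\Psi\le C\Theta\Psi .
\]
The matrix $M=M(q)$ solves $M=q(S+MS)$, and $S$ is symmetric. So for fixed $a$ the
vector $x_b:=T_{ab}-M_{ab}$ satisfies $\|(1-qS)x\|\prec\Theta\Psi$.

It remains to bound its average. We have
$\sum_bT_{ab}=\sum_js_{aj}(G(z)G(w))_{jj}$ and $\sum_bM_{ab}=q/(1-q)$. By the
resolvent identity and \eqref{mid},
\[
\langle x\rangle=\frac1N\,\frac{u_a(z)-u_a(w)}{z-w},
\]
where the quotient means $u_a'(z)$ if $w=z$. If $w\in\Gamma_2$, then
$|z-w|\ge\eta/2$. If $w=z$, we apply Cauchy's estimate on the disc of radius
$\eta/4$ around $z$. In both cases \eqref{size} gives
$\langle x\rangle\prec\Theta\Psi$. The first bound of Lemma \ref{lem:S} now shows
that $\|x\|\prec\Theta\Psi$, which is the claim.\qed

\end{document}
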